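\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\pp}{\mathfrak p}
\newcommand{\Hs}{\mathcal H}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\huge Integrable systems of quartic oscillators:\\[4pt] classification and quantization}

\bigskip

\textit{Abstract}
\end{center}

We determine all real polynomials of degree at most three that can be added to the potential $\frac14\tr(xx^*)^2$ of the Bruschi--Calogero oscillators without destroying integrability. Here $x$ is a real or complex rectangular matrix, or a real symmetric or Hermitian matrix, of any size. The answer is the same in classical and in quantum mechanics. In every admissible case the Schr\"odinger operator commutes with a complete family of commuting differential operators, with no correction to the potential and no genericity assumption. In every other case there is no such family, and no complete set of rational first integrals in involution. The construction of the operators also covers the quartic potentials attached to all quasi-split simple Lie algebras with a three-term grading.

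\bigskip

PACS: 02.30.Ik, 03.65.Fd, 45.50.Jf

\section{Introduction}

Bruschi and Calogero \cite{BC1,BC2} obtained rotation-invariant many-body problems with linear and cubic forces from the integrable matrix ODE
\begin{equation}
\ddot U=-(AU+UA+U^3), \label{U}
\end{equation}
by filling the matrix $U$ with the components of vectors. In \cite{BC2} they posed the quantum versions of these models as an open problem. Their method also leaves open whether other forces are compatible with the same cubic interaction. Here we prove that all their Hamiltonian models are quantum integrable, and we find every conservative force of lower degree that can be added to the positive definite ones.

The classical systems belong to a family associated with symmetric spaces by Fordy, Wojciechowski and Marshall \cite{FWM}; see also \cite{RS}. A single oscillator is the Garnier system \cite{Gar}, which separates in elliptic coordinates, classically and quantum mechanically. A scalar constant force may be added to (\ref{U}), as in the matrix Painlev\'e II equation \cite{BS,RR}. Thus the admissible classical equations below are not new. Adler and Sokolov \cite{AS} applied the Painlev\'e test to matrix equations with lower terms $b_1U+Ub_2+a$, but failure of that test does not by itself exclude first integrals. On the quantum side, Ganor \cite{Gan} recently found integral operators commuting with some multivariable quartic Hamiltonians. Commutative algebras of Gaudin type, which we shall use, were constructed in \cite{FFT,VY}. To our knowledge, neither the necessity of the conditions found here nor complete quantum integrability in this generality has been published.

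Section 2 states the basic result and illustrates it in the plane and in space. Section 3 constructs the commuting Hamiltonians. Section 4 excludes all other forces.

\emph{Notation}: $E$ is a real Euclidean space of dimension $n$. For matrices, $\langle x,y\rangle=\operatorname{Re}\tr xy^*$. When the time is complex, real polynomial expressions are extended holomorphically to $E\otimes_{\mathbb R}\mathbb C$. Differential operators are identified with their Weyl symbols, with $p=-i\hbar\,\partial/\partial x$. The Poisson bracket satisfies $\{x_i,p_j\}=\delta_{ij}$.

\section{Newtonian equations of motion}

Let $E$ be one of the following spaces:
\begin{itemize}
\item[(R)] real $N\times M$ matrices, $NM\ge2$;
\item[(C)] complex $N\times M$ matrices, $N,M\ge2$;
\item[(H)] real symmetric, or complex Hermitian, $N\times N$ matrices, $N\ge2$.
\end{itemize}
A single complex row or column is an instance of (R). We consider
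\begin{equation}
H=\tfrac12|p|^2+\tfrac14\tr(xx^*)^2+W(x),\qquad \ddot x=-xx^*x-\nabla W(x), \label{H}
\end{equation}
and we write $\hat H$ for the corresponding Schr\"odinger operator.

\begin{theorem}
Let $W$ be any real polynomial on $E$ of degree at most three, and fix $\hbar\neq0$. The following are equivalent.
\begin{itemize}
\item[(i)] $H$ has $n$ independent rational first integrals in involution.
\item[(ii)] $\hat H$ commutes with $n$ algebraically independent, mutually commuting differential operators with polynomial coefficients.
\item[(iii)] After a translation of $x$ in the whole potential, and up to a constant,
\begin{equation}
W=\tfrac12\tr(x^*Ax+xBx^*)+\alpha\tr x . \label{W}
\end{equation}
Here $A$ and $B$ are self-adjoint matrices over the same field as $x$. In cases (R) and (C) the last term is absent. In case (H), $B=A$ and $\alpha$ is any real number.
\end{itemize}
When these conditions hold, the integrals in (i) can be taken to be real polynomials, and the operators in (ii) can be taken to have independent principal symbols.
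\end{theorem}

Allowing smooth coefficients in (ii) changes nothing. Indeed, by descending induction on the degree in $p$, each homogeneous part $F_j$ of the symbol satisfies $\langle p,\partial_x\rangle F_j=$ a polynomial. Its high $x$-derivatives are then Killing tensors of Euclidean space, and these are polynomial.

In case (R) the columns $\vec r_1,\dots,\vec r_M$ of $x$ are the positions of $M$ particles in $N$-dimensional space. The integrable equations are, up to translation,
\begin{equation}
\ddot{\vec r}_j=-A\vec r_j-\sum_{l=1}^M\big[B_{lj}+\vec r_l\cdot\vec r_j\big]\vec r_l . \label{vec}
\end{equation}
The translation in (iii) is unique, because it must remove the cubic terms. So if $W$ is invariant under $SO(N)$, $N\geq2$, the translation vanishes and $A$ is a scalar. Equations (3c) of \cite{BC2}, with any number of particles, are therefore the only rotation-invariant integrable cases.

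The general system of \cite{BC2} has two independent sets of vectors and an arbitrary coupling matrix. Up to a rescaling of the momenta, it is case (C) with $x$ and $\bar x$ treated as independent and $B$ arbitrary. Its quantum integrability follows from Theorem 2 below, which allows complex couplings.

\subsection{Oscillators in the plane}

For $N=M=2$ the general linear force comes from
\[
W=\tfrac12\vec r_1\cdot A_1\vec r_1+\tfrac12\vec r_2\cdot A_2\vec r_2+\vec r_1\cdot D\vec r_2 ,
\]
with $A_1,A_2$ symmetric. The system is integrable exactly when $A_1-A_2$ and $D$ are multiples of the identity. Thus the trap may be anisotropic, but its anisotropy must be the same for both particles. The rotation-invariant coupling $\gamma\,\vec r_1\wedge\vec r_2$ destroys integrability for every real $\gamma\ne0$.

\subsection{Oscillators in three-dimensional space}

For $N=M=3$ the polynomial $W$ has 219 coefficients besides the constant. The integrable cases form a family of dimension 20, of which 9 parameters are translations. The rotation-invariant term $\gamma\,\vec r_1\cdot(\vec r_2\times\vec r_3)$, $\gamma\neq0$, destroys integrability whatever linear and constant forces accompany it. Uniform gravity destroys it whatever linear forces accompany it.

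\section{Hamiltonians}

This section proves that (iii) implies (i) and (ii), in a wider setting.

Let $\g=\kk\oplus\pp$ be a real simple Lie algebra with Cartan involution $\theta$, and let $(\,,)$ be a positive multiple of its Killing form. Let $\sigma\in\pp$ be such that $\ad\sigma$ has eigenvalues $-1,0,1$, with eigenspaces $\g_{-1}$, $\g_0=\kk_0\oplus\pp_0$ and $\g_1$. Put
\[
E=\g_1,\qquad \tilde x=-\theta x,\qquad \langle x,y\rangle=(x,\tilde y).
\]
For $k\in\pp_0$, and $c\in E$ with $[\kk_0,c]=0$, define
\begin{equation}
H=\tfrac12|p|^2+\tfrac12(Z,Z)-\tfrac12(k,k)+\langle c,x\rangle,\qquad Z=k+\tfrac12[x,\tilde x]. \label{Hg}
\end{equation}

\begin{theorem}
Let $\g$ be quasi-split. For all such $k$ and $c$, real or complex, and every $\hbar\ne0$, the operator $\hat H$ lies in a commutative algebra of differential operators with polynomial coefficients that contains $n$ operators with independent principal symbols. Likewise $H$ has $n$ independent polynomial integrals in involution, which are real if $k$ and $c$ are real.
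\end{theorem}

Cases (R), (C) and (H) correspond to the quasi-split algebras $\mathfrak{sl}(N+M,\mathbb R)$, $\mathfrak{sl}(N+M,\mathbb C)$, and $\mathfrak{sp}(2N,\mathbb R)$ or $\mathfrak{su}(N,N)$. One takes $\theta a=-a^*$, $(a,b)=\operatorname{Re}\tr ab$, and places $x$ in the upper right block. Then $k=\operatorname{diag}(A,-B)$, made traceless by opposite scalar shifts of $A$ and $B$. In case (H), $c=\alpha1$. The split algebras give the series of \cite{FWM}, and also the $E_6$ and $E_7$ oscillators with 16 and 27 degrees of freedom.

\subsection{The Lax matrix}

Put $x^\pm=(x\pm\tilde x)/\sqrt2$, so that $\pp=\pp_0\oplus E^+$ and $\kk=\kk_0\oplus E^-$. For $z\in\pp_0$,
\begin{equation}
\begin{gathered}
{}[\sigma,x^\pm]=x^\mp,\qquad [z,x^\pm]=[z,x]^\mp,\\
(x^\pm,y^\pm)=\pm\langle x,y\rangle,\qquad [x^-,y^+]=\tfrac12\big([x,\tilde y]+[y,\tilde x]\big).
\end{gathered}\label{rel}
\end{equation}
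The element $c^-$ is central in $\kk$. Indeed, it commutes with $\kk_0$, so $[c^-,x^-]\in\kk_0$ is orthogonal to $\kk_0$ and vanishes. By (\ref{rel}), the equation of motion $\ddot x=-[Z,x]-c$ takes the known Lax form \cite{FWM,RS}
\[
\dot L=[\lambda\sigma+x^-,L],\qquad L(\lambda)=\sum_jL_j\lambda^j=\lambda^2\sigma+\lambda x^-+(p^++Z)-\lambda^{-1}c^- .
\]

We shall need the fact that \emph{for $c=0$ every solution is meromorphic in the complex $t$-plane}. We recall the factorization argument \cite{RS}. In the adjoint representation, let $\dot\Psi=(\lambda\sigma+x^-)\Psi$ with $\Psi(0)=1$. Put $G=\exp(t\lambda^{-1}L|_{t=0})$ and $\Phi=\Psi G^{-1}$. Then $\dot\Phi=-\lambda^{-1}L_0\Phi$. So $\Phi=1+O(\lambda^{-1})$, while $\Phi G$ has no negative powers of $\lambda$. This is a Toeplitz equation for $\Phi-1$ on the unit circle. Its operator is Fredholm, entire in $t$, and equal to the identity at $t=0$. By the analytic Fredholm theorem $\Phi$ is meromorphic in $t$. Hence so are $\Psi$ and $\lambda\sigma+x^-=\dot\Psi\Psi^{-1}$.

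\subsection{Commuting operators}

The construction is of the kind developed in \cite{FFT,VY}. We complexify $\g$ and use the critical level $\kappa_c=-\frac12\,$Killing form. The twisted affine algebra has generators $a_m$, with $m\in\mathbb Z$ for $a\in\kk$ and $m\in\frac12+\mathbb Z$ for $a\in\pp$, and brackets
\[
[a_m,b_l]=[a,b]_{m+l}+m\,\delta_{m+l,0}\,\kappa_c(a,b).
\]
We use two published results.

\emph{(a) The Feigin--Frenkel theorem} \cite{FF,Fr}. For each homogeneous invariant polynomial $f$ of degree $d$ on $\g$, the (untwisted) affine vertex algebra at the critical level has a central vector $S_f$. Its Poincar\'e--Birkhoff--Witt symbol is $f$, written in the modes $a_{-1}$. For $f(a)=\frac12(a,a)$ one can take the Segal--Sugawara vector.

\emph{(b) Twisted fields} \cite{Li,Sz,Ba}. Every smooth module over the twisted affine algebra is a twisted module over this vertex algebra. The fields $Y(S,z)$ of central vectors commute with all fields. With $a(z)=\sum a_mz^{-m-1}$,
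\begin{equation}
Y(a_{-1}S,z)={:}a(z)Y(S,z){:}-\sum_{j\ge1}\binom{\mu}{j}z^{-j}\,Y(a_{j-1}S,z). \label{prod}
\end{equation}
Here $\mu=0$ for $a\in\kk$, $\mu=\frac12$ for $a\in\pp$, and the modes with $m\ge0$ are ordered to the right. The derivative of a field is the field of the translated vector.

Put $\eta=-i\hbar$, and let $\mathfrak n$ be the span of the $a_m$ with $m<0$. Since $c^-$ is central in $\kk$, we can induce a smooth module from a vector $v$ with
\[
a_mv=0\quad(m>0),\qquad a_0v=\eta^{-1}(a,L_{-1})\,v .
\]
This module is free of rank one over $U(\mathfrak n)$. Write $Y(S_f,z)v=s_f(z)v$, where $s_f(z)$ has coefficients in $U(\mathfrak n)$. If $T,T'$ are coefficients of central fields, with $Tv=sv$ and $T'v=s'v$, then $s'sv=TT'v=T'Tv=ss'v$. Hence all coefficients of all the $s_f$ commute.

Next, the assignment
\[
\pi(a_{-j/2})=\eta^{-1}(a,L_{j-1}),\qquad j\ge1,
\]
represents $\mathfrak n$ by differential operators. Only two relations are not trivially satisfied:
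\[
[(a,L_0),(b,L_0)]=\eta\,([a,b],L_1),\qquad [(a,L_0),(b',L_1)]=\eta\,([a,b'],\sigma),
\]
for $a,b\in\pp$ and $b'\in\kk$. To check them, note that for $y\in E$ and $z\in\pp_0$,
\[
(y^+,L_0)=\langle y,p\rangle,\quad (z,L_0)=(z,k)+\tfrac12\langle[z,x],x\rangle,\quad (y^-,L_1)=-\langle y,x\rangle .
\]
For $a=y^+$, $b=z$, both sides of the first relation equal $\eta\langle[z,y],x\rangle$. For $a=y^+$, $b'=w^-$, both sides of the second equal $-\eta\langle y,w\rangle$. Up to antisymmetry, the remaining cases give zero on both sides.

Define $\hat f(\lambda)=(\eta\lambda)^d\,\pi\big(s_f(\lambda^2)\big)$. By (\ref{prod}), each current in a normally ordered product contributes a factor $(\eta\lambda)^{-1}(a,L(\lambda))$, or a derivative of it. All terms other than the symbol contain fewer than $d$ currents. Therefore $\hat f(\lambda)$ is a Laurent polynomial in $\lambda$, its coefficients are polynomial in $x,p,k,c,\eta$, and
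\[
\hat f(\lambda)=f(L(\lambda))+O(\eta).
\]
All these coefficients commute. Dividing their commutators by $\eta$ shows that their classical limits are in involution.

For the Segal--Sugawara vector, use an orthonormal basis $a^i$ adapted to (\ref{rel}). The term $j=1$ in (\ref{prod}) vanishes because $[a^i,a^i]=0$. The term $j=2$ adds only a constant multiple of $\lambda^{-2}$ to $\hat f$. So the coefficient of $\lambda^0$ is exactly
\[
\tfrac12|p|^2+\tfrac12(Z,Z)+(L_1,L_{-1})=\hat H+\tfrac12(k,k).
\]

\subsection{Independence}

Give $(x,p)$ the weights $(0,1)$ or $(1,2)$. The \emph{leading part} of a polynomial is its part of highest weight. That of a rational function is the quotient of the leading parts of numerator and denominator. The next lemma is a form of Ziglin's lemma \cite{Zi}.

\begin{lemma}
Let $\mathcal A$ be a vector space of rational functions of $(x,p)$, and let $\gamma>0$. Suppose that, for every large $d$, $\mathcal A$ contains $\gamma d^n$ linearly independent elements whose numerators and common denominator have degree at most $d$. Then $\mathcal A$ contains $n$ elements with algebraically independent leading parts.
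\end{lemma}

\begin{proof}
Order the monomials by weight and then lexicographically. The leading exponent of a quotient is the difference of the leading exponents. By Gaussian elimination, $\mathcal A$ has at least $\gamma d^n$ distinct leading exponents of size $O(d)$. A subspace of dimension less than $n$ contains only $O(d^{n-1})$ such lattice points. So $n$ elements have linearly independent leading exponents. Distinct monomials in their leading parts have distinct leading exponents, which proves the claim.
\end{proof}

The hypothesis holds for any commutative algebra, of rational functions or of operators, that contains $n$ algebraically independent elements: take the monomials in these elements.

\emph{One choice of couplings.} Let $\mathfrak a\subset\pp$ be a maximal abelian subspace containing $\sigma$. Since $\g$ is quasi-split, the complexified centralizer $\mathfrak h$ of $\mathfrak a$ is a Cartan subalgebra, and at most two roots have the same restriction to $\mathfrak a$. Let $\beta$ run over the $n$ roots with $\beta(\sigma)=1$. Choose a generic $k^*\in\mathfrak a$ with $\beta(k^*)=\omega_\beta^2$, $\omega_\beta>0$, and set $k=k^*$, $c=0$, $\eta=0$. Take root vectors with $(e_\beta,e_{-\beta})=1$, and write
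\[
h_\beta=[e_\beta,e_{-\beta}],\qquad x=\sum x_\beta e_\beta,\qquad \tilde x=\sum\tilde x_\beta e_{-\beta}.
\]

Now $L=\Lambda+\xi+\frac12[x,\tilde x]$, where $\Lambda=\lambda^2\sigma+k^*$ and $\xi=\lambda x^-+p^+$. Removing $\xi$ by conjugation changes the $\mathfrak h$-component, at second order, by $\sum_\beta[\xi_\beta,\xi_{-\beta}]/\beta(\Lambda)$. Hence $f(L)$ has no linear part in $(x,p)$, and its quadratic part is $\frac12(\nabla f(\Lambda),\Gamma(\lambda))$, where
\[
\Gamma(\lambda)=\sum_\beta h_\beta\left[x_\beta\tilde x_\beta+\frac{(p_\beta+\lambda x_\beta)(\tilde p_\beta-\lambda\tilde x_\beta)}{\lambda^2+\omega_\beta^2}\right].
\]
For all but finitely many $\lambda$, the element $\Lambda$ is regular and the gradients $\nabla f(\Lambda)$ span $\mathfrak h$. So the span of the quadratic parts of the integrals contains the components of $\Gamma(\lambda)$, and therefore those of its residues. At most two roots contribute to each pole, and their $h_\beta$ are linearly independent. The span thus contains all the products
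\[
(p_\beta+i\omega_\beta x_\beta)(\tilde p_\beta-i\omega_\beta\tilde x_\beta).
\]
Their $2n$ factors are independent linear coordinates, so these $n$ products are algebraically independent. Consequently some coefficients $F_1,\dots,F_n$ of the $\hat f(\lambda)$ are algebraically independent at $(k,c,\eta)=(k^*,0,0)$.

\emph{All couplings.} For special couplings the $F_i$ may become dependent. We then pass to a limit algebra, an idea due to Vinberg \cite{Vi}. Replace the parameters by
\[
(1-s)(k,c,\eta)+s\,(k^*,0,0).
\]
Let $\mathcal D$ be the $\mathbb C[s]$-algebra generated by $x,p$ with $[p_i,x_j]=(1-s)\eta\,\delta_{ij}$. Its part $\mathcal D_d$ of degree at most $d$ is a free $\mathbb C[s]$-module. Let $\mathcal A$ consist of the elements of $\mathcal D$ whose product with some nonzero polynomial in $s$ lies in $\mathbb C[s][\hat H,F_1,\dots,F_n]$. This is a commutative algebra.

The monomials in the $F_i$ are linearly independent at $s=1$. Hence $\mathcal A\cap\mathcal D_d$ has rank at least $\gamma d^n$, for some $\gamma>0$ and all large $d$. It is a direct summand of $\mathcal D_d$, because the quotient is torsion free. Its image at $s=0$ therefore has dimension equal to its rank. So the image of $\mathcal A$ at $s=0$ is a commutative algebra that contains $\hat H$ and satisfies the hypothesis of Lemma 1. The weights $(0,1)$ give $n$ independent principal symbols.

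For $\eta=0$ the same argument applies with Poisson brackets. It can be carried out over $\mathbb R$ when $k$ and $c$ are real. This proves Theorem 2.

\section{Obstructions to integrability}

We return to the matrix spaces, assume (i) or (ii), and derive (iii). That branching in complex time can obstruct integrability is an idea of Kozlov and Ziglin \cite{Ko,Zi}. We use it by comparing the branching at two poles of one solution.

\subsection{A condition on residues}

Drop the constant term and split $W=W_3+W_2+W_1$ into homogeneous parts. Put
\[
H_\varepsilon=\varepsilon^4H(x/\varepsilon,p/\varepsilon^2)=H_0+\varepsilon W_3+\varepsilon^2W_2+\varepsilon^3W_1 .
\]
Apply Lemma 1, with weights $(1,2)$, to the algebra generated by the integrals. We obtain $n$ commuting integrals whose leading parts $F_0^i$ are independent. Rescaled in the same way, they become $F^i_\varepsilon=F^i_0+O(\varepsilon)$.

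In case (i), $\{H_\varepsilon,F^i_\varepsilon\}=0$. In case (ii), the $F^i_\varepsilon$ are polynomials and $\{H_\varepsilon,F^i_\varepsilon\}=O(\varepsilon^6)$, because the first correction in the Moyal bracket lowers the weight by six more than the Poisson bracket does. In both cases the $F_0^i$ are integrals of $H_0$ in involution.

The variational equation of $H_0$ along a solution $x(t)$ is
\[
\ddot y=-\Hs(x)y,\qquad \Hs(x)y=xx^*y+xy^*x+yx^*x .
\]
Its solutions form a symplectic vector space, and they are single valued by Section 3.1. Let $\gamma_1,\gamma_2$ be small circles around two poles $t_1,t_2$ of $x(t)$, and write $\Res_j=\frac1{2\pi i}\oint_{\gamma_j}dt$.

\begin{lemma}
Let $1\le m\le3$. Suppose that near $x(\gamma_1)$ and $x(\gamma_2)$,
\[
H_\varepsilon=H'_\varepsilon+\varepsilon^mV(x)+O(\varepsilon^{m+1}),
\]
with $V$ holomorphic. Suppose also that, for small $\varepsilon$, all solutions of $H'_\varepsilon$ close to $x(t)$ are single valued on $\gamma_1$ and on $\gamma_2$. Then the linear forms
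\[
\phi_j(y)=\Res_j\langle\nabla V(x(t)),y(t)\rangle
\]
satisfy $\{\phi_1,\phi_2\}=0$.
\end{lemma}

\begin{proof}
On the solutions of $H_0$ close to $x(t)$, define $R_j=\oint_{\gamma_j}V\,dt$. By variation of constants, continuing the solutions of $H_\varepsilon$ once around $\gamma_j$ displaces their data by $\varepsilon^m$ times the Hamiltonian vector field of $R_j$, up to $O(\varepsilon^{m+1})$. This continuation changes $F^i_\varepsilon$ by at most $O(\varepsilon^6)$. Hence $\{R_j,F_0^i\}=0$.

The flow of $H_0$ is canonical and preserves the $F^i_0$, so both relations can be carried to a common initial time. At a generic point the common kernel of the $dF^i_0$ is Lagrangian, and it contains the vector fields of $R_1$ and $R_2$. Thus $\{R_1,R_2\}=0$ at generic points, and by continuity on $x(t)$ itself, where $dR_j=2\pi i\,\phi_j$.
\end{proof}

We shall use Jacobi functions of modulus $1/\sqrt2$. The function $u=i\sqrt2\,\operatorname{ds}t$ solves $\ddot u=-u^3$. Let $t_1=0$ and $t_2=T$ be consecutive real poles. Then
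\[
u=\frac{r_j}{t-t_j}+O\big((t-t_j)^3\big),\qquad r_j^2=-2,\qquad r_1r_2=2,\qquad I=\int_0^Tu^{-2}dt<0 .
\]

Let $e\in E$ be a nonzero partial isometry, $ee^*e=e$. Then $u(t)e$ is a solution of $H_0$. Block multiplication shows that the symmetric operator $\Hs(e)$ has only the eigenvalues $0,1,3$. Call its eigenspaces $E_0,E_1,E_3$. The space $E_0$ is defined by $ey^*=0$ and $e^*y=0$. A partial isometry in $E_0$ is called \emph{orthogonal} to $e$.

Along $ue$, the variational equation on $E_\nu$ is $\ddot y=-\nu u^2y$. Its solutions are spanned by $1$ and $t$ for $\nu=0$, by $u$ and $u\int_{t_j}^tu^{-2}$ for $\nu=1$, and by $\dot u$ and $\dot u\int_{t_j}^t\dot u^{-2}$ for $\nu=3$. Therefore
\begin{equation}
\Res_j(uy)=0\ \text{ on }E_1\oplus E_3,\qquad \Res_j\,y=0\ \text{ on }E_0\oplus E_3 . \label{res}
\end{equation}

\subsection{Several oscillators}

In this subsection $N,M\ge2$. Call a homogeneous polynomial $P$ of degree $d$ \emph{additive} if
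\[
P\Big(\sum s_ie_i\Big)=\sum s_i^d\,P(e_i)
\]
for mutually orthogonal partial isometries $e_i$ and real $s_i$. Results like the following are known for $C^*$-algebras \cite{PPV}. We prove the version needed here.

\begin{lemma}
An additive cubic form equals $\langle b,xx^*x\rangle$ for some $b\in E$. An additive quadratic form equals $\frac12\tr(x^*Ax+xBx^*)$, with $A,B$ as in Theorem 1.
\end{lemma}

\begin{proof}
In case (H), write $x=\sum s_ie_i$ with orthogonal projections summing to $1$. Differentiate $P(1+\tau x)=\sum(1+\tau s_i)^dP(e_i)$ at $\tau=0$. This shows that $\sum s_iP(e_i)$ is a linear function of $x$, say $\tr bx$. Hence $P(e_i)=\tr be_i$ and $P(x)=\tr bx^d$.

In cases (R) and (C), the singular value decomposition shows that $P$ is determined by $\Theta(\xi,\zeta)=P(\xi\zeta^*)$, for unit vectors $\xi,\zeta$. Call the real span of two orthonormal vectors a \emph{real plane}. Let $\xi$ and $\zeta$ run over the unit circles of two real planes, with angles $\varphi$ and $\psi$. On each curve $\psi=\psi_0\pm\varphi$, the matrices $\xi\zeta^*$ are the rank-one projections of a copy of the real symmetric $2\times2$ matrices. By case (H), $\Theta$ is there a trigonometric polynomial in $\varphi$ of degree at most two. So $\Theta$ contains only Fourier modes $e^{i(j\varphi+l\psi)}$ with $|j+l|\le2$ and $|j-l|\le2$. By parity, $j\equiv l\equiv d\pmod2$.

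Let $d=2$. Then $jl=0$, so $\Theta$ is a function of $\varphi$ plus a function of $\psi$. Any two unit vectors are joined by a chain of such circles. Hence $\Theta=q_1(\xi)+q_2(\zeta)$ globally, with real quadratic forms $q_1,q_2$. In case (C), averaging over a common phase of $\xi$ and $\zeta$ makes these forms Hermitian. This gives the stated expression.

Let $d=3$. Then $|j|=|l|=1$. So for fixed $\xi$, the function $\ell(\zeta)=|\zeta|\,\Theta(\xi,\zeta/|\zeta|)$ is linear on every real plane. In case (R) it is therefore linear. In case (C), take orthonormal $v,w$ and complex $a,a'$. The vectors $av\pm a'w$ and $a'v\pm aw$ have a real inner product, so they lie in a real plane. Thus
\[
\ell((a+a')v)\pm\ell((a+a')w)=\ell(av)+\ell(a'v)\pm\big[\ell(aw)+\ell(a'w)\big].
\]
Adding the two identities shows that $\ell$ is real linear on each complex line. Being additive on orthogonal vectors, it is real linear everywhere. The same holds in $\xi$. So $\Theta$ is real bilinear and invariant under a common phase, which means $\Theta=\langle b,\xi\zeta^*\rangle$. Hence $P=\langle b,xx^*x\rangle$.
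\end{proof}

\emph{Quadratic forces.} Write $W_3=\frac13C(x,x,x)$ with $C$ symmetric and trilinear. Let $f$ be orthogonal to $e$. Apply Lemma 2, with $m=1$, $H'_\varepsilon=H_0$ and $V=W_3$, to the solution
\[
x=u(t)e+v(t)f,\qquad v=\delta\operatorname{cn}(\delta t),
\]
with $\delta$ small. Here
\[
\Hs(x)=u^2\Hs(e)+v^2\Hs(f)+uv\,\mathcal S,\qquad \mathcal Sy=ey^*f+fy^*e .
\]
This symmetric operator preserves $E_0$, where it equals $v^2\Hs(f)$. It therefore also preserves $E_1\oplus E_3$. The bracket $\{\phi_1,\phi_2\}$ is the sum of the contributions of these two spaces, with
\[
\phi_j=\Res_j\big[u^2C(e,e,y)+2uv\,C(e,f,y)+v^2C(f,f,y)\big].
\]

On $E_1\oplus E_3$, (\ref{res}) gives $\Res_j(uy)=O(\delta)$. Since $\Res_j\ddot y=0$, the variational equation gives
\[
\Hs(e)\Res_j(u^2y)=-\delta\,\mathcal S\Res_j(uy)+O(\delta^2)=O(\delta^2).
\]
As $\Hs(e)$ is invertible on this space, $\phi_j=O(\delta^2)$. The contribution to the bracket is $O(\delta^4)$.

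On $E_0$, the solution $y$ is regular at $t_j$. Define real vectors $g,g'\in E_0$ by $\langle g,y\rangle=C(e,e,y)$ and $\langle g',y\rangle=C(e,f,y)$ for $y\in E_0$. Then
\[
\phi_j=-2\langle g,\dot y(t_j)\rangle+2r_j\,v(t_j)\,\langle g',y(t_j)\rangle .
\]
From $\ddot y=-v^2\Hs(f)y$ we get the matrices of brackets
\[
\{y(0),y(T)\}=T+O(\delta^2),\qquad \{\dot y(0),\dot y(T)\}=\delta^2T\,\Hs(f)+O(\delta^4).
\]
The mixed terms of $\{\phi_1,\phi_2\}$ are odd in $\delta$. Using $r_1r_2=2$, the coefficient of $\delta^2$ in the bracket is
\[
T\big(4\langle g,\Hs(f)g\rangle+8|g'|^2\big).
\]
Both terms are nonnegative, so Lemma 2 forces $g'=0$. Thus $C(e,f,y)=0$ for all $y\in E_0$, and $W_3$ is additive. By Lemma 3, $W_3=\langle b,xx^*x\rangle$. This is the derivative of the quartic potential in the direction $b$, so the translation $x\to x-b$ removes it. Translations preserve (i) and (ii). From now on $W_3=0$.

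\emph{Linear forces.} Write $W_2=\frac12\langle Kx,x\rangle$. Apply Lemma 2 to $ue$, with $m=2$, $H'_\varepsilon=H_0$ and $V=W_2$. Let $h$ be the component of $Ke$ in $E_0$. By (\ref{res}), $\phi_j=r_j\langle h,y(t_j)\rangle$, where only the $E_0$-component of $y$ enters. So
\[
\{\phi_1,\phi_2\}=2T|h|^2 .
\]
Hence $h=0$ for every $e$, and $W_2$ is additive. By Lemma 3 it has the form required in (\ref{W}).

\emph{Constant forces.} Write $W_1=\langle c,x\rangle$. Apply Lemma 2 to $ue$, with $m=3$, $V=W_1$ and $H'_\varepsilon=H_0+\varepsilon^2W_2$. The solutions of $H'_\varepsilon$ are meromorphic by Section 3.1. By (\ref{res}) only $E_1$ contributes. There $y=u\,(y_0+y_1\int_0^tu^{-2})$, with $y_0,y_1$ canonically conjugate. If $c_1$ is the component of $c$ in $E_1$, then $\phi_1=r_1\langle c_1,y_0\rangle$ and $\phi_2=r_2\langle c_1,y_0+Iy_1\rangle$. Therefore
\begin{equation}
\{\phi_1,\phi_2\}=2I|c_1|^2, \label{const}
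\end{equation}
and $c_1=0$.

Let $D$ be an infinitesimal symmetry of $H_0$ of the form $x\mapsto\Omega x$ in cases (R) and (C), or $x\mapsto[\Omega,x]$ in case (H), with $\Omega^*=-\Omega$. Differentiating $ee^*e=e$ along it shows that $De\in E_1$. So $\langle Dc,e\rangle=-\langle c,De\rangle=0$. The partial isometries span $E$, hence $Dc=0$ for all $D$. This means $c=0$ in cases (R) and (C), and $c=\alpha1$ in case (H). Thus (iii) holds.

\subsection{A single oscillator}

There remains case (R) with $N=1$ or $M=1$. The quartic potential is $\frac14|x|^4$, and every quadratic form is of the type (\ref{W}). There are no orthogonal pairs, and the obstruction appears only at third order.

Write $x=\rho\vartheta$ with $\vartheta$ on the unit sphere, and $W_d=\rho^dw_d(\vartheta)$. Let $\nabla'$ be the gradient on the sphere. With $\kappa^2=-\frac12$, put
\[
S=\kappa\big(\tfrac13\rho^3+\varepsilon\rho^2w_3+\varepsilon^2\rho\,\chi\big),\qquad \chi=2w_2-2w_3^2-\tfrac12|\nabla'w_3|^2 .
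\]
The canonical change $p=P+\nabla S$ cancels the terms of order $\varepsilon^0,\varepsilon^1,\varepsilon^2$ in the potential:
\begin{gather*}
H_\varepsilon=\tfrac12|P|^2+\langle P,\nabla S\rangle+\varepsilon^3\rho\,\mathcal R(\vartheta)-\tfrac14\varepsilon^4\big(\chi^2+|\nabla'\chi|^2\big),\\
\mathcal R=w_1-\chi w_3-\tfrac12\langle\nabla'\chi,\nabla'w_3\rangle .
\end{gather*}
Take $V=\rho\,\mathcal R$ and $H'_\varepsilon=H_\varepsilon-\varepsilon^3V$. Neither depends on the sign of $\kappa$.

In the coordinate $q=1/\rho$, with $P_\rho=-q^2P_q$, the function $H'_\varepsilon$ is holomorphic at $q=0$. Consider the solution $\rho=u(t)$, $\vartheta=e$, for a real unit vector $e$. Near $t_j$ choose $\kappa=-1/r_j$. Then $P_q=-u^2(\dot u-\kappa u^2)$ is bounded, so this solution crosses $q=0$ regularly. The nearby solutions of $H'_\varepsilon$ are therefore single valued on $\gamma_j$, and Lemma 2 applies with $m=3$.

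Along the solution, $\nabla V$ is the constant vector $\mathcal R(e)e+\nabla'\mathcal R(e)$, and $E_1=e^\perp$. So (\ref{const}) gives $\nabla'\mathcal R(e)=0$ for every $e$. The sphere is connected and $\mathcal R$ is odd, hence $\mathcal R=0$.

For homogeneous polynomials $F,G$ of degrees $a,b$, one has on the sphere
\[
\langle\nabla'F,\nabla'G\rangle=|x|^2\langle\nabla F,\nabla G\rangle-ab\,FG .
\]
Use this to extend $\chi$ and $\mathcal R$ to homogeneous polynomials of degrees 6 and 9. Modulo $|x|^2$,
\[
\chi\equiv\big(-2+\tfrac92\big)W_3^2=\tfrac52W_3^2,\qquad \mathcal R\equiv(-1+9)\,\chi W_3\equiv20\,W_3^3 .
\]
Since $|x|^2$ is irreducible over $\mathbb R$, it divides $W_3$. So $W_3=|x|^2\langle b,x\rangle$, which a translation removes. Repeating the argument with $W_3=0$ gives $w_1=\mathcal R=0$. This completes the proof of Theorem 1.

\section{Final remarks}

The necessity part of Theorem 1 uses the reality of $W$, through the positivity of the expressions in Section 4. We make no such claim for complex couplings or for an indefinite kinetic energy, where further integrable cases might exist. Nor does the theorem exclude classical integrals that are only smooth or real analytic.

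For the other oscillators covered by Theorem 2, a classification would require an analogue of Lemma 3. For Lie algebras that are not quasi-split, such as those giving quaternionic matrices, Section 3.2 still produces commuting operators, but the count of Section 3.3 does not apply.

Finally, quantum integrability has been established in the algebraic sense of statement (ii). The self-adjoint realization of the higher operators, and the determination of their joint spectrum, are not treated here.

\begin{thebibliography}{99}
\bibitem{BC1} M. Bruschi and F. Calogero, Integrable systems of quartic oscillators, Phys. Lett. A 273 (2000) 173.
\bibitem{BC2} M. Bruschi and F. Calogero, Integrable systems of quartic oscillators. II, Phys. Lett. A 327 (2004) 320.
\bibitem{FWM} A. P. Fordy, S. Wojciechowski and I. Marshall, A family of integrable quartic potentials related to symmetric spaces, Phys. Lett. A 113 (1986) 395.
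\bibitem{RS} A. G. Reyman and M. A. Semenov-Tian-Shansky, Group-theoretical methods in the theory of finite-dimensional integrable systems, in \emph{Dynamical Systems VII}, Springer, 1994.
\bibitem{Gar} R. Garnier, Rend. Circ. Mat. Palermo 43 (1919) 155.
\bibitem{BS} S. P. Balandin and V. V. Sokolov, On the Painlev\'e test for non-Abelian equations, Phys. Lett. A 246 (1998) 267.
\bibitem{RR} V. Retakh and V. Rubtsov, J. Phys. A 43 (2010) 505204.
\bibitem{AS} V. E. Adler and V. V. Sokolov, On matrix Painlev\'e II equations, arXiv:2012.05639.
\bibitem{Gan} O. J. Ganor, Analysis of quartic potential problems using Fredholm integral operators with Airy functions, arXiv:2603.02374.
\bibitem{FFT} B. Feigin, E. Frenkel and V. Toledano Laredo, Gaudin models with irregular singularities, Adv. Math. 223 (2010) 873.
\bibitem{VY} B. Vicedo and C. Young, Cyclotomic Gaudin models with irregular singularities, arXiv:1611.09059.
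\bibitem{FF} B. Feigin and E. Frenkel, Affine Kac--Moody algebras at the critical level and Gelfand--Dikii algebras, Int. J. Mod. Phys. A 7, Suppl. 1A (1992) 197.
\bibitem{Fr} E. Frenkel, \emph{Langlands Correspondence for Loop Groups}, Cambridge University Press, 2007.
\bibitem{Li} H. Li, Local systems of twisted vertex operators, vertex operator superalgebras and twisted modules, Contemp. Math. 193 (1996) 203.
\bibitem{Sz} M. Szczesny, Wakimoto modules for twisted affine Lie algebras, arXiv:math/0106061.
\bibitem{Ba} B. Bakalov, Twisted logarithmic modules of vertex algebras, arXiv:1504.06381.
\bibitem{Zi} S. L. Ziglin, Branching of solutions and nonexistence of first integrals in Hamiltonian mechanics. I, Funct. Anal. Appl. 16 (1982) 181.
\bibitem{Vi} E. B. Vinberg, On certain commutative subalgebras of a universal enveloping algebra, Math. USSR Izv. 36 (1991) 1.
\bibitem{Ko} V. V. Kozlov, \emph{Symmetries, Topology and Resonances in Hamiltonian Mechanics}, Springer, 1996.
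\bibitem{PPV} C. Palazuelos, A. M. Peralta and I. Villanueva, Orthogonally additive polynomials on $C^*$-algebras, Q. J. Math. 59 (2008) 363.
\end{thebibliography}

\end{document}
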